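# How Many Laplacian Eigenvalues of a Digraph with Ring Structure are Non-real?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agaev and Chebotarev determined which digraphs with ring structure have a non-real Laplacian eigenvalue. We show that if such a digraph has one, then at least one fifth of its nonzero Laplacian eigenvalues are non-real. The constant $1/5$ is best possible, and we find all cases of equality. The proof associates a numerical semigroup with the digraph; every gap of this semigroup yields a pair of non-real eigenvalues. We also prove a conjecture of the same authors on weighted directed cycles of length four, and extend it to all greater lengths.

## 1. Introduction

A digraph is *essentially cyclic* if its Laplacian matrix has a non-real eigenvalue. Such eigenvalues correspond to the oscillating modes of the linear consensus algorithm on the digraph.

Continuing [2], Agaev and Chebotarev [1] characterized essential cyclicity for the *digraphs with ring structure*. These are obtained from two opposite Hamiltonian cycles by deleting any set of arcs from one of them. The spectrum is real exactly when at most one arc is deleted, or two arcs are deleted as far apart as possible. In the other cases, their argument provides one conjugate pair of non-real eigenvalues, however large the ring is.

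Later work has mostly concerned the location of the eigenvalues. For periodic patterns of deleted arcs, they lie on algebraic curves [3, 4]. Regions containing the eigenvalues of weighted cycles are obtained in [5, 6]. Other classes of digraphs with real or non-real spectra are given in [7]. We know of no lower bound greater than two for the number of non-real eigenvalues of a general essentially cyclic digraph with ring structure.

We prove that, on $n$ vertices, this number is at least $(n-1)/5$ (Theorem 1). Equality holds for exactly three types of digraphs, all with $n=11$. There are also arbitrarily large examples in which the number is at most $(n+1)/4$.

From [1] we use the formula for the characteristic polynomial and the reality of the spectrum in the exceptional cases. The semigroup we introduce is a multidimensional analogue of the proportionally modular semigroups of [10]. We study it through its Apéry set [8] and Selmer's formula [9].

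Section 2 fixes the notation and Section 3 constructs the semigroup. The main theorem is proved in Section 4. Section 5 treats weighted cycles, and Section 6 states what remains open.

## 2. Notation and basic results

Let $\Gamma$ be a digraph with ring structure on $n\ge3$ vertices. Its Laplacian matrix $L$ is the diagonal matrix of outdegrees minus the adjacency matrix. Denote by $\nu(\Gamma)$ the number of non-real eigenvalues of $L$. Eigenvalues and roots are counted with multiplicity. The Euclidean norm is denoted by $|\cdot|$.

Suppose that $K\ge1$ arcs are deleted. The $K$ vertices of indegree 1 cut the intact cycle into paths of lengths $i_1,\dots,i_K$. This unordered list is the *type* of $\Gamma$. Put
$$a=(a_1,\dots,a_K),\qquad a_k=2i_k+1\ge3,\qquad\text{so that}\quad \sum_k a_k=2n+K .$$

Let $Z_i$ be the monic polynomial of degree $i$ with $Z_i(4\cos^2\varphi)=\sin((2i+1)\varphi)/\sin\varphi$. Its roots lie in $(0,4)$. By [1, Theorems 1–4],
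$$\det(\lambda I-L)=\prod_{k=1}^K Z_{i_k}(\lambda)-(-1)^n ,$$
and the spectrum is real if $K\le1$, or if $K=2$ and $|i_1-i_2|\le1$.

Thus the eigenvalues are the roots of $f(\lambda)=1$, where $f=(-1)^n\prod_k Z_{i_k}$. We have
$$f(4\sin^2\pi\tau)=\prod_{k=1}^K\frac{\cos\pi a_k\tau}{\cos\pi\tau},\qquad 0\le\tau<\tfrac12 .$$
Suppose that $\lambda=4\sin^2\pi\tau$ is not a root of $f$, and let $q_k$ be the integer nearest to $a_k\tau$. Then $q_k$ is the number of zeros of the $k$th cosine on $(0,\tau)$. Hence
$$f\ \text{has exactly}\ \sum_k q_k\ \text{roots below}\ \lambda,\qquad f(\lambda)=(-1)^{\sum q_k}\prod_k\frac{\cos\pi(q_k-a_k\tau)}{\cos\pi\tau}.\tag{1}$$

## 3. Auxiliary lemmas

For a polynomial $f(\lambda)=\prod_{s=1}^n(1-\lambda/\zeta_s)$ with $0<\zeta_1\le\dots\le\zeta_n$, put
$$H_j=[\zeta_{2j},\zeta_{2j+1}],\qquad 1\le j\le (n-1)/2 .$$
Call the index $j$ *low* if $f<1$ throughout $H_j$. The first lemma is a counting version of an argument in [1].

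**Lemma 1.** *The number of non-real roots of $f-1$ is twice the number of low indices.*

**Proof.** The set where $f>0$ consists of $(-\infty,\zeta_1)$, the interiors of the $H_j$ and, for even $n$, the ray $(\zeta_n,\infty)$. Each of the rays contains one simple root of $f-1$. Inside $H_j$ we have $(\log f)''<0$. So $H_j$ contains two roots of $f-1$ if $j$ is not low, and none otherwise. ∎

We return to the digraph $\Gamma$. Let
$$C=\{q\in\mathbb Z_{\ge0}^K:\ q=\tau(a+e')\ \text{for some}\ \tau\ge0,\ e'\in\mathbb R^K,\ |e'|^2\le K\}.$$
The *level* of $q$ is $j=\frac12\sum_k q_k$. Since $\sum_k e'_k\ge-K$, every representation as above satisfies
$$n\tau\le j.\tag{2}$$
Let $B$ be the set of integers that occur as levels of points of $C$. The positive integers outside $B$ are its *gaps*, and $g$ denotes their number.

**Lemma 2.** *The set $B$ is closed under addition and contains all integers $j\ge n/2$. Every gap is a low index. Consequently, $\nu(\Gamma)\ge2g$.*

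**Proof.** The set $C$ is closed under addition because a ball is convex.

Start with $\tau=1/2$ and $q=(i_1,\dots,i_K)$, and let $\tau$ grow. Whenever $a_k\tau=q_k+1/2$, increase $q_k$ by one, treating one index at a time. At all times $|q_k-a_k\tau|\le1/2\le\tau$, so $q\in C$. The sum $\sum q_k$ takes every integer value from $n$ on. Thus every gap is at most $(n-1)/2$.

Suppose that $j$ is not low. Take $\lambda=4\sin^2\pi\tau\in H_j$ with $f(\lambda)\ge1$. By (1), the vector $q$ of nearest integers has level $j$, and
$$\frac1K\sum_k-\log\cos\pi(q_k-a_k\tau)\le-\log\cos\pi\tau .$$
The function $x\mapsto-\log\cos\pi\sqrt x$ is increasing and convex on $[0,1/4)$, because $(\tan y)/y$ is positive and increasing on $(0,\pi/2)$. Jensen's inequality gives $|q-\tau a|^2\le K\tau^2$. Hence $j\in B$. The last assertion follows from Lemma 1. ∎

Let $m$ be the least positive element of $B$. Fix a point
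$$p=\tau_0(a+e)\in C,\qquad |e|^2\le K,$$
of level $m$, and number the coordinates so that $p_1\le\dots\le p_K$. Let $K_0$ be the number of zero entries of $p$.

**Lemma 3.**

1. *$K_0\le K/9$. In particular, if $K_0>0$, then $K\ge9$, at least eight entries are positive, and $m\ge4$.*
2. *No integer $d>1$ divides $m$ and all the $p_k$.*
3. *If $\Gamma$ is essentially cyclic, then $m\ge2$.*
4. *For every $q\in C$ of level $j>0$ there is $\xi\in\mathbb R^K$ with*
$$|\xi|^2\le K,\qquad n\Big(\frac qj-\frac pm\Big)-(\xi-e)\in\mathbb Rp.\tag{3}$$
*For $q=p$ one can take $\xi=e$.*

**Proof.** 1. If $p_k=0$, then $e_k^2=a_k^2\ge9$.

2. Otherwise $p/d\in C$ has the smaller integer level $m/d$.

3. If $m=1$, then by item 1 either $K=1$ or $p=(1,1)$. In the latter case $|a_1-a_2|=|e_1-e_2|\le2$, so $|i_1-i_2|\le1$. In both cases the spectrum is real.

4. Write $q=\tau(a+e')$ and take $\xi=e+\frac{n\tau}{j}(e'-e)$. By (2), this is a convex combination of $e$ and $e'$. Substituting $a=p/\tau_0-e$ gives (3). ∎

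Put $h=g+1$, so that $m\le h$. For $i=1,\dots,m-1$, let $w_i$ be the least element of $B$ congruent to $i$ modulo $m$, and fix $q^{(i)}\in C$ of level $w_i$. This residue class contains $(w_i-i)/m$ gaps. We obtain
$$w_i\ge m+i,\qquad \frac1m\sum_{i=1}^{m-1}w_i=g+\frac{m-1}2,\qquad w_i\le3g.\tag{4}$$
The equality is Selmer's formula. For the last inequality, observe that $F=w_i-m$ is a gap. For each integer $x\in[0,F]$, one of $x$ and $F-x$ is a gap, so $F\le2g-1$.

## 4. The number of non-real eigenvalues

Throughout Sections 4.1–4.3, $\Gamma$ is essentially cyclic, so $K\ge2$, $m\ge2$ and $g\ge1$. We show that $n\le10g$ except for three types.

### 4.1. The case $m=2$

**Proposition 1.** *If $m=2$ and $n>10g$, then $n=11$ and the type of $\Gamma$ is $(2,9)$, $(3,8)$ or $(2,3,6)$.*

**Proof.** The gaps are $1,3,\dots,2g-1$. Hence some $q=\tau(a+e')\in C$ has the odd level $j=2g+1$. We claim that one of the following holds:

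- (A) $1/\tau\le3.24$;
- (B) $1/\tau\le4.31$ and $n\equiv2$ or $3\pmod4$.

For any vector $b$ we have $|b\cdot q|/\tau\le|b\cdot a|+|b|\sqrt K$. If $b\perp p$, then also $|b\cdot a|=|b\cdot e|\le|b|\sqrt K$. By Lemma 3, there are three possibilities for $p$.

(a) $p=(1,3)$. Take $b=(-3,1)$. Then $b\cdot q=2j-4q_1\equiv2\pmod 4$. The number $\delta=b\cdot a$ is even, and $|\delta|\le\sqrt{20}$. We have $2/\tau\le|\delta|+\sqrt{20}$. For $|\delta|\le2$ this gives (A). For $|\delta|=4$ it gives (B), since $n=2a_1-1+\delta/2\equiv3\pmod4$.

(b) $p=(1,1,2)$. Take the orthogonal vectors $b=(1,-1,0)$ and $b'=(1,1,-1)$. The number $b\cdot a$ is even, $b'\cdot a$ is odd, and
$$\tfrac12(b\cdot a)^2+\tfrac13(b'\cdot a)^2\le3 .$$
If $b'\cdot q=2(j-q_3)$ is nonzero, then $2/\tau\le6$ and (A) holds.

Otherwise $q_1+q_2=j$ is odd, so $|b\cdot q|\ge1$. Moreover, $|b'\cdot e'|=|b'\cdot a|\ge1$, whence $|b\cdot e'|\le\sqrt{16/3}<2.31$. Thus $1/\tau\le|b\cdot a|+2.31$. If $b\cdot a=0$, we get (A). Otherwise $|b\cdot a|=2$ and $|b'\cdot a|=1$. Then $4$ divides $a_1+a_2$, and $n$ equals $a_1+a_2-1$ or $a_1+a_2-2$. This gives (B).

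(c) $p=(1,1,1,1)$. Any two of the odd numbers $a_k$ differ by at most $\sqrt8$, hence by at most 2.

Suppose that three of them coincide, say $a_1=a_2=a_3$. If $q_1,q_2,q_3$ are not all equal, then $1/\tau\le\sqrt8$. If they are equal, then $q_4-q_1\equiv2\pmod4$ and $2/\tau\le2+\sqrt8$. Either way (A) holds.

Otherwise $a$ consists of two equal pairs differing by 2, and $n\equiv2\pmod4$. The mean $j/2$ of the entries of $q$ is half an odd integer, so $1\le\operatorname{dist}(q,\mathbb Rp)\le\tau|e'-e|\le4\tau$. This gives (B), and the claim is proved.

By (2), $10g+1\le n\le(2g+1)/\tau$. This excludes (A). Under (B) it forces $g\le2$. For $g=2$ it gives $n=21$, which has the wrong residue. So $g=1$ and $n=11$. Case (a) then gives $a=(5,19)$ or $(7,17)$, case (b) gives $a=(5,7,13)$ up to order, and case (c) is impossible. ∎

### 4.2. Two one-dimensional cases

**Proposition 2.** *Let $m\ge3$. If $K=2$, or if $K=3$ and $p_3=m$, then $n\le10g$.*

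**Proof.** Suppose that $n\ge10g+1=10h-9$. Let $q$ range over $p,q^{(1)},\dots,q^{(m-1)}$, and let $j$ be its level. Denote by $\ell$ the difference between the largest and the smallest of the ratios $q_1/j$.

If $K=3$, take the scalar product of (3) with $(-1,-1,1)\perp p$. We get $2n|q_3-j|/j\le6$. By (4), $|q_3-j|\le9g/n<1$, so $q_3=j$.

Hence the vectors $q/j$ differ from one another by multiples of $d=(1,-1)$ if $K=2$, and of $d=(1,-1,0)$ if $K=3$. By (3),
$$n\ell\operatorname{dist}(d,\mathbb Rp)\le2\sqrt K .$$
The squared distance is $2-(p_1-p_2)^2/|p|^2$. For $K=2$ it equals $4m^2/|p|^2$, and $|p|^2\le4m^2-4m+2$. For $K=3$ it equals $3m^2/|p|^2$, and $|p|^2\le2m^2-2m+2$. In both cases,
$$(n\ell/2)^2\le2-2/m+2/m^2.\tag{5}$$

We now bound $\ell$ from below. By Lemma 3, $\gcd(p_1,m)=1$. So the fractional parts of the numbers $y_i=q_1^{(i)}-w_ip_1/m$ run through $1/m,\dots,(m-1)/m$. For some $x\in[0,1]$, all the $y_i/w_i$ lie in $[-(1-x)\ell,\,x\ell]$. Choose an integer $k\in[0,m-1]$ with $k\le mx\le k+1$. If $y_i$ has fractional part $l/m$, then, considering the two possible signs of $y_i$, we get
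$$\ell w_i\ge\min\Big(\frac l{k+1},\frac{m-l}{m-k}\Big).$$
The right-hand sides sum to $k/2+(m-k-1)/2=(m-1)/2$. By (4),
$$1/\ell\le2g+\frac{2g}{m-1}+m\le3h .$$
The last inequality holds because the middle expression is convex in $m$ and equals $3h$ at $m=3$ and $m=h$.

Therefore $(n\ell/2)^2\ge(10-9/h)^2/36$. This exceeds $1.66$ for $h=4$, $1.86$ for $h=5$, and $2$ for $h\ge6$. Since $m\le h$, the right-hand side of (5) is at most $1.625$, $1.68$ and $2$, respectively. This is a contradiction.

Finally, let $h=3$. Then $m=3$, $w_1=4$, $w_2=5$, and $y_1\equiv-y_2\equiv\pm1/3\pmod 1$. If some $|y_i|\ge2/3$, then $\ell\ge2/15$. Otherwise $\ell=1/12+1/15>2/15$. So $(n\ell/2)^2\ge(21/15)^2>14/9$, again contradicting (5). ∎

### 4.3. The remaining cases

In this subsection $m\ge3$, and the cases of Proposition 2 are excluded.

Put $M=9h/5$ if $m=3$, and $M=2h$ if $m\ge4$. Let $q$ be a random point that equals $q^{(i)}$ with probability $w_i/(mM)$ and equals $p$ with the remaining probability. By (4), the latter is $4/9$ for $m=3$ and exceeds $1/4$ for $m\ge4$. Let $j$ be the level of $q$, and define
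$$V_k=n^2\operatorname{Var}(q_k/j)\quad\text{if }p_k>0,\qquad V_k=9/4\quad\text{if }p_k=0 .$$
We bound a weighted sum of the $V_k$ from above by (3), and each $V_k$ from below by the integrality of $q$.

Choose a real number $c$ and a partition of $\{1,\dots,K\}$ into groups, each containing an index with $p_k>0$. For $k$ in a group $J$, put
$$v_k=1-|p_k-c|\,\frac{\sum_{l\in J}|p_l-c|}{\sum_{l\in J}p_l^2}.\tag{6}$$
We call these weights *admissible* if they are all nonnegative.

**Lemma 4.** *Admissible weights satisfy $\sum_kv_kV_k\le K$.*

**Proof.** If $\sum y_k=0$ and $x\in\mathbb R$, then
$$|y+xp|^2=\sum_k\big(y_k^2+2x(p_k-c)y_k+x^2p_k^2\big).$$
The part of this sum belonging to $J$ is at least
$$\sum_Jy_k^2-\frac{\big(\sum_J(p_k-c)y_k\big)^2}{\sum_Jp_k^2}\ \ge\ \sum_Jv_ky_k^2,$$
by the Cauchy–Schwarz inequality.

Let $\xi$ correspond to $q$ as in (3), with $\xi=e$ for $q=p$. Then $\xi-\mathsf E\xi=y+xp$ for some $x$, where $y=n(q/j-\mathsf E(q/j))$ has zero sum. Hence
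$$K\ge\mathsf E|\xi|^2\ge\sum_k\big(v_k\,\mathsf Ey_k^2+(\mathsf E\xi_k)^2\big).$$
If $p_k>0$, the $k$th term is at least $v_kV_k$. If $p_k=0$, then $y_k=\xi_k-\mathsf E\xi_k$, and the term is at least $v_k\mathsf E\xi_k^2\ge v_ke_k^2/4\ge9v_k/4$. ∎

Call an entry $p_k$ *special* if it equals $m/2$, $m$ or $3m/2$. Put
$$\omega_k=\begin{cases}0,&p_k=m,\\ 3m/4,&p_k\in\{m/2,\,3m/2\},\\ m-1,&\text{otherwise.}\end{cases}$$

**Lemma 5.** *If $n>10g$, then $V_k>2\omega_k/m$ whenever $p_k\ne m$.*

**Proof.** This is clear for $p_k=0$. Otherwise let $r\ge2$ be the reduced denominator of $p_k/m$. We must show that $V_k>3/2$ if $r=2$, and $V_k>2-2/m$ if $r\ge3$. Recall that $n\ge10h-9$.

For $1\le i<m$, put
$$y_i=q_k^{(i)}-\frac{w_ip_k}m,\qquad z_i=y_i+y_{m-i}\in\mathbb Z,\qquad T_i=\frac{w_i+w_{m-i}}{2h}.$$
Let $u_i=|z_i|$ if $z_i\ne0$, and $u_i=2\operatorname{dist}(ip_k/m,\mathbb Z)$ if $z_i=0$. Then $|y_i|+|y_{m-i}|\ge u_i$.

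Put $\mu=m/h\le1$, $u_0=z_0=0$ and $T_0=3\mu/2$. Write $\langle\cdot\rangle$ for the average over $i=0,\dots,m-1$, and let $t=\langle|z|\rangle$. By (4),
$$T_i\ge3\mu/2,\qquad\langle T\rangle=1+\mu/2.\tag{7}$$

The variable $q_k/j-p_k/m$ has second moment $\frac1{mM}\sum y_i^2/w_i$ and mean $\frac1{2mM}\sum z_i$. Since $y_i^2/w_i+y_{m-i}^2/w_{m-i}\ge u_i^2/(2hT_i)$, we obtain
$$V_k\ge\frac{n^2}{4hM}\Big(\langle u^2/T\rangle-\frac hMt^2\Big).\tag{8}$$

Let $m=3$. Then $T_1=T_2=3/2$ and $z_1=z_2$. The bracket in (8) equals $16/81$ if $z_1=0$, and $16z_1^2/81$ otherwise. So $V_k\ge\frac{20}{729}(10-9/h)^2\ge\frac{980}{729}>\frac43$.

From now on $m\ge4$, and (8) gives
$$V_k\ge\tfrac18(10-9/h)^2\,\Phi,\qquad\Phi=\langle u^2/T\rangle-t^2/2.\tag{9}$$
Let $I$ be the set of $i$ with $z_i\ne0$, together with all odd $i$ if $r=2$. Then $u_i\ge1$ on $I$. Put $\delta=|I|/m\le1-1/m$ and $\sigma=\langle u\mathbf 1_I\rangle\ge\max(t,\delta)$. By (7),
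$$\langle T\mathbf 1_I\rangle\le D:=1-\mu+\tfrac32\mu\delta\le\max(1,\tfrac32\delta).$$
The Cauchy–Schwarz inequality yields
$$\Phi\ge\sigma^2(1/D-1/2).\tag{10}$$

(a) *$\sigma\ge2/3$.* Put $x=\min(\sigma,1-1/m)$. Then $x\ge2/3$ and $D\le3x/2$, so
$$\Phi\ge\tfrac16x(4-3x)\ge\tfrac16(1-1/m)(1+3/m).$$
For $m\ge4$ we have
$$(1+3/m)(10-9/m)^2=100+120/m-459/m^2+243/m^3>100 .$$
Since $h\ge m$, (9) gives $V_k>2-2/m\ge3/2$.

(b) *$\sigma<2/3$ and $r=2$.* Here $1/2\le\delta<2/3$, and (10) gives $\Phi\ge\delta^2/D-\delta^2/2$. On this range, the derivative of the right-hand side in $\delta$ is at least $\delta/D-\delta\ge0$. Since $\mu\ge4/h$,
$$\Phi\ge\frac1{4-\mu}-\frac18\ge\frac{h+1}{8(h-1)}.$$
Also $(10h-9)^2>(h-1)(100h-80)$, and $(100h-80)(h+1)\ge100h^2$ for $h\ge4$. Hence $V_k>25/16>3/2$.

(c) *$\sigma<2/3$ and $r\ge3$.* Now $\delta\le t=\sigma<2/3$. By (9), it suffices to prove
$$\Phi>\frac{16(1-1/m)}{(10-9/h)^2}.\tag{11}$$

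Let $U(x)$ be the multiple of $2/r$ nearest to $x$. On $[0,1)$, this is the nondecreasing rearrangement of the equally weighted values $2\operatorname{dist}(ip_k/m,\mathbb Z)$. It satisfies
$$\int_0^xU=\frac{x^2-(x-U(x))^2}2\in\Big[\frac{x^2}2-\frac1{2r^2},\ \frac{x^2}2\Big].\tag{12}$$

Put $\chi(u)=\max(T_0/2-u,0)^2/T_0$. For $T\ge T_0$ and $u\ge0$,
$$\frac{u^2}T=u-\frac T4+\frac{(T/2-u)^2}T\ge u+\chi(u)-\frac T4 .$$
The function $u+\chi(u)$ is nondecreasing for $u\ge0$. The indices in $I$ contribute at least $t$ to its average, and the other indices form a fraction at least $1-t>1/3$. Thus
$$\langle u+\chi(u)\rangle\ge t+\int_0^{1-t}U+\int_0^{1/3}\chi(U).$$
With (7) and (12), this gives
$$\Phi\ge\frac14-\frac1{2r^2}-\frac\mu8+\int_0^{1/3}\chi(U).$$

Since $U=0$ on $[0,1/r)$, the integral is at least $3\mu/(8r)$. So $\Phi\ge7/36$ for $r=3$, and $\Phi\ge3/16$ for $r=4$.

The function $\chi$ is convex and nonincreasing, and by (12) the mean of $U$ on $[0,1/3]$ is at most $1/6$. For $\mu\ge2/9$, therefore,
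$$\int_0^{1/3}\chi(U)\ge\frac{\chi(1/6)}3=\frac\mu8-\frac1{18}+\frac1{162\mu}\ge\frac\mu8-\frac4{81}.$$
The final bound is negative, and hence also valid, for $\mu<2/9$. Thus $\Phi\ge\frac{65}{324}-\frac1{2r^2}$. Altogether,
$$\Phi>0.186\quad(r\ne5),\qquad\Phi>0.18\quad(r=5).$$

The right-hand side of (11) is at most $16m(m-1)/(10m-9)^2$, which decreases in $m$. It is below $0.185$ for $m\ge6$ and below $0.174$ for $m\ge10$. Since $r$ divides $m$, this settles $m\ge6$. If $m\in\{4,5\}$ and $h>m$, the right-hand side of (11) is below $0.179$, which also suffices.

It remains to consider $m=h\in\{4,5\}$, where the right-hand side of (11) is below $1/5$. Here $r=m$, and all $T_i=3/2$ by (7). So
$$\Phi\ge\frac23\Big(t+\int_0^{1-t}U^2\Big)-\frac{t^2}2 .$$
For $m=4$ and $t=0,\frac14,\frac12$, this bound equals $\frac14,\frac7{32},\frac14$. For $m=5$ and $t=0,\frac15,\frac25,\frac35$, it exceeds $0.21,\ 0.24,\ 0.22,\ 0.24$. This proves (11). ∎

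**Lemma 6.** *There are admissible weights with $\sum_kv_k\omega_k\ge Km/2$.*

**Proof.** Take $c=p_{\lceil K/2\rceil}$, which is positive by Lemma 3, and put $s=\lfloor K/2\rfloor$. Form the groups $\{i,K+1-i\}$, $i=1,\dots,s$. For odd $K$, add the middle index to the $s$th group; its weight is 1.

Consider a group $J$ with extreme entries $\alpha\le c\le\beta$. By (6), their weights are nonnegative and sum to $1+\gamma$, where
$$\gamma=1-\frac{(\beta-\alpha)^2}{\sum_Jp_l^2}\ge\frac{2\alpha\beta}{\alpha^2+\beta^2}\ge\frac{2\alpha}{\alpha+\beta}.\tag{13}$$
If $\alpha<\beta$, these weights are at least $\frac{\beta-c}{\beta-\alpha}$ and $\frac{c-\alpha}{\beta-\alpha}$, respectively.

For $m=3$, the possible vectors $p$ are
$$(1,1,4),\ (2,2,2),\ (1,1,1,3),\ (1,1,2,2),\ (1,1,1,1,2),\ (1,1,1,1,1,1).$$
The weights of the entries other than 3 sum to at least $2.5,\ 3,\ 3,\ 3.6,\ 4,\ 6$, respectively. Each sum is at least $3K/4$, as required.

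For $m\ge4$ and $K=3$, all $\omega_k\ge3m/4$ and $\sum v_k\ge2$, which suffices.

Let $m\ge4$ and $K\ge4$. At least four entries are positive, so $p_K\le2m-3$ and $p_{K-1}\le m-1$. At most three entries are $\ge m/2$: otherwise four entries equal $m/2$ and the rest vanish, contrary to item 2 of Lemma 3.

*First suppose that $c\ge m/2$.* Then $K\in\{4,5\}$, all entries are less than $m$, and all $\omega_k\ge3m/4$. So we need $\sum v_k\ge2K/3$. For $K=4$, the inner pair has $\gamma\ge2/3$ by (13), which suffices.

For $K=5$, use a single group instead. Put $S=p_4+p_5\le3c$. Then $|p_k-c|\le c$, $\sum|p_k-c|\le S$, and
$$|p|^2\ge S^2/2+c^2\ge\max(cS,\,11S^2/18).$$
So the weights (6) are admissible, and their sum is at least $5-18/11>10/3$.

*Now suppose that $c<m/2$.* Every special entry is then the larger extreme entry $\beta$ of its group. Let the special entries sum to $\rho m$. Since some positive entry is not special, $\rho\in\{0,\frac12,1,\frac32\}$.

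Let $G_i$ be the product of $\gamma$ and the coefficient $\omega$ of $\beta$ in the $i$th group. The bounds on the two weights give
$$\sum_kv_k\omega_k\ge(m-1)\lceil K/2\rceil+\sum_{i=1}^sG_i-\Lambda,\qquad\Lambda=\sum_{\beta\ \text{special}}\frac{c-\alpha}{\beta-\alpha}\,(m-1-\omega).$$
The fraction is at most $c/\beta$, and at most $(c-1)/(\beta-1)$ if $\alpha\ge1$. The factor $m-1-\omega$ is $m-1$ for $\beta=m$, and $m/4-1$ for the other special values. Hence
$$\Lambda\le\rho c,\qquad\text{and}\qquad\Lambda\le\rho(c-1)\ \text{ if }K_0=0.\tag{14}$$
If $\alpha\ge1$, then $\gamma\ge2/(\beta+1)$ by (13). For $i\ge2$ we have $\beta\le m-1$, and the only possible special value of $\beta$ is $m/2$. Therefore
$$G_i\ge\tfrac32\ \text{ for }i>\max(1,K_0),\qquad G_1\ge1\ \text{ if }K_0=\rho=0.\tag{15}$$
In particular, $G_s\ge3/2$.

(a) *$K=2s$.* We need $\sum G_i-\Lambda\ge s$. The $s$th group has $\alpha=c$. We claim that
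$$G_s\ge(3c+1)/2\quad\text{if }\rho>0.\tag{16}$$
Suppose that its entry $\beta$ is not special, so that some larger entry is special. If that entry is $m/2$, then $c+\beta\le m-1$. If it is at least $m$, the same holds because four entries are positive. So $G_s\ge2c$ by (13). If instead $\beta=m/2$, then $m\ge2c+2$ and $G_s\ge3mc/(2c+m)\ge(3c+1)/2$. This proves (16).

Let $K_0=0$. For $\rho=0$, (15) suffices. For $\rho>0$, (14) and (16) give $G_s-\Lambda\ge2$, and the groups $2,\dots,s-1$ contribute at least $s-2$.

Let $K_0>0$. Then $K\ge10$, and $K_0\le\lfloor K/9\rfloor$ implies $s\ge3K_0+2$. By (14)–(16), $G_s-\Lambda\ge1/2$. Hence
$$\sum G_i-\Lambda\ge\tfrac12+\tfrac32(s-1-K_0)\ge s .$$

(b) *$K=2s+1$.* We need $\sum G_i-\Lambda+m/2\ge s+1$.

Let $K_0=0$. By (15), it suffices to show that $G_s-\Lambda+m/2\ge3$. If $\rho\le1$ or $c\le m/3$, then $\Lambda\le(m-3)/2$ by (14), and we are done.

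Otherwise $c>m/3$ and the nonspecial entries sum to $m/2$. Then the $s$th group has $\beta=m/2$, and $c\le m/2-2$. Since $2/3<c/\beta<1$, this group has $\gamma\ge c^2/(c^2+\beta^2)\ge c/(3\beta)$. Thus $G_s\ge c/2$, and
$$G_s-\Lambda+m/2\ge m/2-c+3/2>3 .$$

Let $K_0>0$. Then $K\ge9$ and $s\ge3K_0+1$. The entry $\beta$ of the $s$th group is not special, since at least four entries are $\ge\beta$. So $\rho=3/2$ forces $c\le m/4$. For every $\rho$, (14) now gives $\Lambda\le(m-1)/2$. Hence
$$\sum G_i-\Lambda+m/2\ge\tfrac32(s-K_0)+\tfrac12\ge s+1 .\qquad∎$$

**Proposition 3.** *In the cases of this subsection, $n\le10g$.*

**Proof.** Otherwise, with the weights of Lemma 6, Lemmas 4 and 5 give
$$K\ge\sum v_kV_k>\frac2m\sum v_k\omega_k\ge K .\qquad∎$$

### 4.4. The optimal bound

**Proposition 4.** *Let $N\ge4$ be even, and let $a$ be one of*
$$(N-1,\,3N+1),\qquad(N+1,\,3N-1),\qquad(N-1,\,N+1,\,2N+1).$$
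*Then $n=2N-1$ and $2\le\nu(\Gamma)\le2\lfloor N/4\rfloor$.*

**Proof.** The proof of item 3 of Lemma 3 shows that $m\ne1$. So $\nu(\Gamma)\ge2$ by Lemma 2.

For $1\le j\le N-1$, take $\tau=j/(2N)$. The integers $q_k$ nearest to $a_k\tau$ sum to $2j$. For even $j$, all the distances $|q_k-a_k\tau|$ equal $\tau$. For odd $j$, the first two equal $1/2-\tau$, and the third, if present, equals $\tau$. By (1), $j$ can be low only if it is odd and $j<N/2$. There are $\lfloor N/4\rfloor$ such indices, and Lemma 1 applies. ∎

**Theorem 1.** *Every essentially cyclic digraph $\Gamma$ with ring structure on $n$ vertices satisfies*
$$\nu(\Gamma)\ge\frac{n-1}5 .$$
*Equality holds if and only if $n=11$ and the type of $\Gamma$ is $(2,9)$, $(3,8)$ or $(2,3,6)$. In all other cases $\nu(\Gamma)\ge n/5$.*

**Proof.** Outside the three listed types, Propositions 1–3 give $n\le10g$, so $\nu(\Gamma)\ge2g\ge n/5$ by Lemma 2. The listed types are those of Proposition 4 with $N=6$, so they have $\nu(\Gamma)=2=(n-1)/5$. ∎

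Zero is a simple eigenvalue of $L$, since $f'(0)\ne0$. Thus, for a digraph with ring structure, the proportion of non-real eigenvalues among the nonzero Laplacian eigenvalues is either $0$ or at least $1/5$, and the value $1/5$ is attained.

## 5. On weighted cycles

In [1, Section 5] it is shown that a weighted directed 3-cycle is essentially cyclic exactly when the square roots of its weights satisfy the strict triangle inequality. It is conjectured there that, for 4-cycles, the triangle inequality for the square roots of the three smallest weights is sufficient. Lemma 1 proves this for every length.

**Theorem 2.** *Let a directed cycle of length $n\ge4$ have arc weights $0<c_1\le\dots\le c_n$, arranged in any order. If $\sqrt{c_3}\le\sqrt{c_1}+\sqrt{c_2}$, then the cycle is essentially cyclic.*

**Proof.** The Laplacian characteristic polynomial is $\prod(\lambda-c_k)-(-1)^n\prod c_k$. So the eigenvalues are the roots of $f=1$, where $f=\prod_{k=1}^n(1-\lambda/c_k)$.

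Let $f_3$ be the product of the first three factors, and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $c_1,c_2,c_3$. Then
$$1-f_3=\frac{\lambda(\lambda^2-\sigma_1\lambda+\sigma_2)}{\sigma_3},\qquad\sigma_1^2-4\sigma_2=(c_3-c_1-c_2)^2-4c_1c_2\le0 .$$
Hence $0\le f_3\le1$ on $H_1=[c_2,c_3]$. Each of the other factors lies in $[0,1)$ there. So the index 1 is low, and Lemma 1 applies. ∎

## 6. Concluding remarks

1. Lemma 2 and the argument for item 3 of Lemma 3 give a short proof of the difficult direction of the classification in [1]. If the spectrum is real, then $B$ has no gaps. Hence $m=1$, which leaves only the exceptional types.

2. The constant $1/5$ is optimal for the whole class, but it is attained only at $n=11$. Let $\nu_n$ be the least value of $\nu(\Gamma)$ over the essentially cyclic digraphs with ring structure on $n$ vertices. Theorem 1 and Proposition 4 give
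$$\frac15\le\liminf_{n\to\infty}\frac{\nu_n}n\le\frac14 .$$
We have not determined this lower limit.
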